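# The space requirement of $m$-ary search trees: limit laws for all $m$ and $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed branching factor $m$, the space requirement $X_n$ of a random $m$-ary search tree on $n$ keys is asymptotically normal if $3\le m\le 26$, and has oscillating non-normal fluctuations if $m\ge27$. We determine its distribution when $m\to\infty$, with no restriction on how $n$ depends on $m$, and so obtain the complete list of limit laws of $X_n$. Normality returns, uniformly over all $n\ge m^4$. Once $X_n$ starts to fluctuate, normality fails in exactly two windows. At $n\sim m^2/\ln m$ there are Poisson limits. At $n\sim\alpha m^3/\ln^2m$ with $1<\alpha<2$, the limit is stable of index $\alpha$.

## 1. Introduction

Multiway search trees store many keys in each node in order to shorten searches; see [15] for background. Given a *branching factor* $m\ge2$ and a sequence of $n$ distinct keys, the *$m$-ary search tree* is built as follows.

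1. If $n<m-1$, the tree is a single node holding all the keys, possibly none.
2. If $n\ge m-1$, the root is *full* and holds the first $m-1$ keys. These cut the other keys into $m$ intervals. The subsequence falling in each interval builds one of the $m$ subtrees by the same rules.

The *space requirement* $X_n$ is the number of nodes, empty ones included. It equals one plus $m$ times the number of full nodes. For example, with $m=3$ the sequence $(4,7,1,2,5)$ produces the full nodes $\{4,7\}$ and $\{1,2\}$, and the space requirement is $7$. We work in the *random permutation model*, in which all $n!$ orders are equally likely.

Asymptotic normality of $X_n$ was proved by Mahmoud and Pittel [16] for $3\le m\le15$ and by Lew and Mahmoud [14] up to $m=26$. Chern and Hwang [5] showed that it fails from $m=27$ on. Chauvin and Pouyanne [4] traced the failure to a random oscillating term, and Fill and Kapur [6] identified the law of its amplitude. Related work includes rates of convergence [10], the general theory of Pólya urns [11], the density of the amplitude [3], and the fluctuations around the oscillating term [17].

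All these results keep $m$ fixed. Yet the purpose of a multiway tree is to make $m$ large, and then $n$ is typically a small power of $m$. The fixed-$m$ theory says nothing about such trees. Nor does it say whether the non-normal behavior that starts at $m=27$ persists as $m$ grows. We know of no earlier distributional result in which $m$ grows with $n$. Theorem 1 covers all such regimes.

## 2. Summary

Let $\lambda_2=\sigma+i\tau$ be the root of
$$\phi(z):=(z+1)\cdots(z+m-1)-m!\tag{1}$$
with second-largest real part and $\tau>0$. For fixed $m\ge27$ we have $\sigma>1/2$, and by [4]
$$X_n=\frac{n+1}{H_m-1}+2\,\mathrm{Re}\,[n^{\lambda_2}\Lambda_m]+o(n^\sigma)\quad\text{a.s. and in }L^2.\tag{2}$$
The law of $\Lambda_m$ is the fixed point found in [6], and it has a density on $\mathbb C$ [3].

Write $\mathcal N$ for a standard normal variable. For $1\le\alpha<2$, let $Z_\alpha$ be an independent, totally skewed $\alpha$-stable variable, with characteristic exponent
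$$\Psi_\alpha(s):=\int_0^\infty\big(e^{isx}-1-isx\mathbf 1_{\{x\le1\}}\big)\,\alpha x^{-\alpha-1}\,dx .$$
Put
$$L:=\ln m,\qquad \nu:=m\,e^{-m^2/n},\qquad B:=m\,e^{-m^3/(nL)} .$$

**Theorem 1.** *Let $m\to\infty$, and let $n=n(m)$ be arbitrary.*

**(a)** *If $\nu\to0$, then $X_n$ equals a constant with probability tending to $1$. If $\nu\to\nu_0\in(0,\infty)$, then $(X_n-m-1)/m$ converges in law to $\mathrm{Poisson}(\nu_0)$.*

**(b)** *If $nL^2/m^3\to\alpha\in[1,2)$ and $B/L\to\beta\in(0,\infty]$, then for suitable constants $\mu_m$,*
$$\frac{X_n-\mu_m}{mB}\xrightarrow{\mathcal L}Z_\alpha+\beta^{-1}\mathcal N .$$
*When $\alpha>1$, automatically $\beta=\infty$, and the limit is $Z_\alpha$.*

**(c)** *If $\nu\to\infty$ and no subsequence satisfies the hypotheses of* (b)*, then $(X_n-\mu_m)/s_m\xrightarrow{\mathcal L}\mathcal N$ for suitable constants $\mu_m$ and $s_m$. Moreover,*
$$\lim_{m\to\infty}\ \sup_{n\ge m^4}\ \sup_{x}\left|\mathbf P\left[\frac{X_n-\mathbf EX_n}{\sqrt{\mathrm{Var}\,X_n}}\le x\right]-\mathbf P[\mathcal N\le x]\right|=0.\tag{3}$$

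**Corollary 2.** *Let $n\to\infty$, with $m$ depending on $n$ in any way. Up to location and scale, the nondegenerate limit laws of $X_n$ are exactly:*

- *the normal law;*
- *the Poisson laws;*
- *the laws of $Z_\alpha$ for $1\le\alpha<2$, and of $Z_1+c\mathcal N$ for $c>0$;*
- *the laws of $\mathrm{Re}\,[e^{i\theta}\Lambda_m]$ for $m\ge27$ and real $\theta$.*

*The laws in the last family, standardized, tend to the normal law as $m\to\infty$, uniformly in $\theta$.*

Here is why the stable window occurs only once. Suppose $n=m^{d+2}/y$ with $d\ge1$ and $y$ large, so that depth $d$ is nearly full and depth $d+1$ has just begun to fill. The number of vacancies at depth $d$ is governed by the smallest subtrees of the root and has normal fluctuations of order $m^{d-1}\sqrt y$. The number of full nodes at depth $d+1$ is governed by the largest subtrees. At the point where only a few of these matter, its fluctuations have order $m^{d/2+o(1)}$. This wins for $d=1$, ties for $d=2$, and loses for $d\ge3$.

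Section 3.1 reduces the problem to sums of independent variables, and Section 3.2 treats $n$ bounded by a power of $m$. Sections 3.3–3.5 treat all larger $n$ at once. In that range many roots of (1) can contribute to the mean and nearly cancel, so no single term can be isolated as in (2). We use analytic continuation to compare the mean at different scales instead.

**Remark.** The conditioning method of Section 3.1 goes back to Le Cam [13] and Holst [9]. The passage from normal to stable limits parallels the one for the random energy model and for sums of random exponentials [1, 2]. The contour in Lemma 10 is that of singularity analysis [7].

## 3. Proofs

Put $N:=n+1$, and let $F(N)$ be the number of full nodes, so that $X_n=1+mF(N)$. Then $F(N)=0$ for $N<m$, and for $N\ge m$,
$$F(N)\overset{\mathcal L}{=}1+\sum_{k=1}^mF_k(N_k).\tag{4}$$
Here $(N_1,\dots,N_m)$ is uniform over the compositions of $N$ into $m$ positive parts, and the $F_k$ are copies of $F$, independent of each other and of the composition. A full node stays full when a key is appended. Hence $F(N)$ is stochastically increasing in $N$, and so is the number of full nodes at any given depth.

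Throughout, $m$ is large. The letters $c$ and $C$ denote positive constants, not depending on $m$ or $n$, that may change from line to line.

### 3.1. Conditioning

For $N\ge2m$ put $M:=N/m$. Let $\xi$ be standard exponential and let $G:=\lceil-\xi/\ln(1-1/M)\rceil$. Then $G$ is geometric with mean $M$, and
$$|G-M\xi|\le1+\xi .$$
Attach to $G$ a random tree with $G-1$ keys, having $F(G)$ full nodes. Take $m$ independent copies of this construction, and let $\mathbf P^*$ be their law given $G_1+\dots+G_m=N$. Under $\mathbf P^*$ the trees are distributed as the subtrees of the root in (4).

If $Y$ is a function of $\xi$ and the attached tree, write $\Sigma Y:=Y_1+\dots+Y_m$. Thus $F(N)$ has the $\mathbf P^*$-law of $1+\Sigma F(G)$. Under $\mathbf P^*$, adding an affine function of $G$ to $Y$ changes $\Sigma Y$ by a constant. Put $U:=(G-M)/\sqrt{mM(M-1)}$.

**Lemma 3.** (i) *For any $k\le2m/3$ of the copies, the $\mathbf P^*$-law has density at most $2$ with respect to the $\mathbf P$-law. Consequently $\mathrm{Var}^*(\Sigma Y)\le4m\,\mathrm{Var}\,Y$.*

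(ii) *Suppose $m(\mathbf Ee^{isY+irU}-1)\to\Psi(s)-r^2/2$ for all real $r,s$, with $\Psi$ continuous. Then under $\mathbf P^*$, $\Sigma Y$ converges to the law with characteristic function $e^\Psi$.*

*Proof.* We have $|\mathbf Ee^{isG}|^{-2}=1+4M(M-1)\sin^2(s/2)$. So Fourier inversion gives the local central limit theorem for sums of copies of $G$, uniformly in $M\ge2$. The density for the first $k$ copies is
$$\mathbf P[G_{k+1}+\dots+G_m=N-j]\,\big/\,\mathbf P[G_1+\dots+G_m=N],$$
evaluated at $j=G_1+\dots+G_k$. If $k/m\to\theta<1$, it therefore equals
$$(1-\theta)^{-1/2}\exp\left(-\frac{(U_1+\dots+U_k)^2}{2(1-\theta)}\right)+o(1)$$
uniformly. This gives the density bound. The variance bound follows by splitting $\Sigma Y$ into two halves.

In (ii), the sums $Y_1+\dots+Y_k$ and $U_1+\dots+U_k$ converge under $\mathbf P$ to independent limits, the first with characteristic function $e^{\theta\Psi}$. Asymptotically the density is a bounded continuous function of the second sum, so the first has the same limit under $\mathbf P^*$. By exchangeability, the sum of the other $m-k$ terms has limiting characteristic function $e^{(1-\theta)\Psi}$. Let $\theta\uparrow1$. ∎

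**Lemma 4.** *Let $M\to\infty$. Suppose $Y$ is the sum of an affine function of $G$ and $W+W'$, where $w:=\|W\|_2>0$ and*

1. *$\|W'\|_2=o(w)$;*
2. *$\mathbf E[W^2;\,|W|>\epsilon\sqrt m\,w]=o(w^2)$ for every $\epsilon>0$;*
3. *the $L^2$-distance from $W$ to the affine functions of $\xi$ is at least $cw$.*

*Then $\Sigma Y$, standardized by its $\mathbf P^*$-mean and variance, converges in law to $\mathcal N$.*

*Proof.* Let $Y^\perp$ be the projection of $Y$ orthogonal to $1$ and $G$. It equals $W+W'+O(w)(1+G/M)$. Since $G/M-\xi\to0$ in $L^2$, we have $\|Y^\perp\|_2\asymp w$, and $Y^\perp$ inherits the Lindeberg condition 2. So Lemma 3(ii) applies to $Y^\perp/(\sqrt m\|Y^\perp\|_2)$ with $\Psi(s)=-s^2/2$.

The squares of the two normalized half-sums are uniformly integrable under $\mathbf P$. By Lemma 3(i), they are so under $\mathbf P^*$. Hence the mean and variance converge as well. ∎

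Condition 3 holds whenever $W$ is, up to $o(w)$ in $L^2$, supported on an event of probability $o(1)$.

### 3.2. Trees of polynomial size

Suppose $N$ is bounded by a fixed power of $m$. We may assume $N\ge m^2/(2L)$: at that value $\nu\to0$, and the first assertion of Theorem 1(a) passes to smaller $N$ by monotonicity. Along a subsequence we can write
$$N=m^{d+2}/y$$
with a fixed integer $d\ge0$, where either

- **(A)** $y\to y_0\in(0,\infty)$, or
- **(B)** $y\to\infty$ and $y/m\to0$.

Constants in this subsection may depend on $d$. We call a quantity *negligible* if it is $O(m^{-A})$ for every $A$.

Let $\eta_1,\eta_2,\dots$ be independent standard exponentials, and let $Q_j(z):=\mathbf P[\eta_1\cdots\eta_j\ge z]$, so that $Q_0(z)=\mathbf 1_{\{z\le1\}}$. Define
$$R(x):=m^dQ_d(y/x),\qquad W_+:=R(\xi),\qquad W_-:=m^{d-1}\big[1-Q_{d-1}(y/(m\xi))\big],$$
with $W_-:=0$ if $d=0$. Define also
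$$V_-:=m\,\mathbf EW_-^2,\qquad V_i:=m^{2d+2-i}\,\mathbf E\big[Q_{d+1-i}(y/(\eta_1\cdots\eta_i))^2\big]\quad(1\le i\le d+1).$$
Thus $V_1=m\mathbf EW_+^2$.

For $j\ge1$ and small $z$ we have $1-Q_j(z)=O(z|\ln z|^{j-1})$. The substitution $\xi=yu/m$ then shows, for $d\ge1$, that $V_-\asymp m^{2d-2}y$ and that the $L^2$-mass of $W_-$ concentrates at $\xi\to0$. For $d=1$ we have $V_-\sim y$.

**Lemma 5.** *We have $F(G)=\sum_{j<d}m^j+W_+-W_-+W'$, where, up to a negligible term,*
$$m\,\mathbf EW'^2\le C(V_2+\dots+V_{d+1})+CL^4V_1/m+o(V_-).\tag{5}$$

*Proof.* Follow the leftmost path in the attached tree. Let $K_j-1$ be the number of keys in the subtree rooted at depth $j$, with $K_j:=0$ if there is no such node. Thus $K_0=G$, and the node at depth $j$ is full exactly when $K_j\ge m$.

For $K\ge m$, the first part of a uniform composition of $K$ exceeds $a$ with probability $\prod_{i=1}^{m-1}(1-a/(K-i))_+$. A quantile coupling therefore gives, when $K_j\ge m$,
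$$\lceil(K_j-m+1)S\rceil\le K_{j+1}\le\lceil(K_j-1)S\rceil,\qquad S=1-e^{-\eta_{j+1}/(m-1)}.$$
Put $\eta_0:=\xi$. Off an event of negligible probability, $\eta_0,\dots,\eta_{d+1}\le L^2$, and then, when $K_j\ge m$,
$$K_{j+1}=\frac{K_j\eta_{j+1}}m\Big(1+O\Big(\frac{L^2}m+\frac m{K_j}\Big)\Big)+O(1).$$
If either $K_j$ or $M\eta_0\cdots\eta_j/m^j$ is at least $m$, then all earlier terms of the same sequence are at least $cm^2/L^2$. So, with $\epsilon:=CL^2/m$ and $j\le d+1$, we have off the exceptional event
$$\{\eta_0\cdots\eta_j\ge(1+\epsilon)ym^{j-d}\}\subset\{K_j\ge m\}\subset\{\eta_0\cdots\eta_j\ge ym^{j-d}/(1+\epsilon)\}.\tag{6}$$
Let $C_j$ be the number of full nodes at depth $j$. By (6), the depths $j>d$ contribute negligibly in $L^2$.

*Conditional means.* By symmetry, $\mathbf E[C_j\mid\xi]=m^j\mathbf P[K_j\ge m\mid\xi]$. Let $h$ be a monotone function with values in $[0,1]$. On $[0,L^2]$, the densities of $(1+\epsilon)^{\pm1}\xi$ differ from that of $\xi$ by a factor $1+O(L^4/m)$. Hence, up to a negligible term,
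$$\big\|h((1+\epsilon)\xi)-h(\xi/(1+\epsilon))\big\|_2^2\le\big|\mathbf Eh((1+\epsilon)\xi)^2-\mathbf Eh(\xi/(1+\epsilon))^2\big|\le\frac{CL^4}m\,\mathbf Eh(\xi)^2 .$$
By (6), replacing $\mathbf E[C_d\mid\xi]$ by $W_+$, and $m^{d-1}-\mathbf E[C_{d-1}\mid\xi]$ by $W_-$, therefore costs at most $CL^4(V_1+V_-)/m$ in (5).

*Conditional variances.* In a uniform composition, the second part is stochastically decreasing in the first. So increasing functions of two different parts have nonpositive covariance. Applying the law of total variance at each depth gives
$$\mathbf E\,\mathrm{Var}(C_j\mid G)\le\sum_{i=1}^jm^{2j-i}\,\mathbf E\big[\mathbf P[K_j\ge m\mid K_i]^2\big],\tag{7}$$
and the same bound with $K_j<m$ in place of $K_j\ge m$.

For $j=d$, (6) and (7) give the terms $V_2,\dots,V_{d+1}$ in (5). For $j=d-1$, use the second form of (7). For $j\le d-2$, use $\mathbf E(m^j-C_j)^2\le m^{2j}\mathbf P[K_{d-1}<m]$. The depths $j\le d-1$ thus contribute at most
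$$Cm^{2d-2}\,\mathbf P[K_{d-1}<m]\le Cm^{2d-3}yL^{d-1}=o(V_-).\qquad∎$$

We now go through the cases.

**Case (A).** Here $W_+/m^d\to Q_d(y_0/\xi)$ in $L^2$. The limit is bounded and nonconstant, hence not affine. So $V_1\asymp m^{2d+1}$, while $V_-$ and the other $V_i$ are $O(m^{2d})$. Lemma 4 applies to $F(G)$ with $W=W_+$.

**Case (B), $d=0$.** Here $W_+=\mathbf 1_{\{\xi\ge y\}}$ and $V_1=me^{-y}\sim\nu$. If $\nu\to\infty$, Lemma 4 applies with $W=W_+$.

Suppose $\nu\to\nu_0<\infty$. Since $W'$ is integer-valued, (5) shows that $\Sigma W'=0$ with $\mathbf P^*$-probability tending to $1$. Also $\mathbf E|W_+U|=o(1/m)$. So Lemma 3(ii) applies to $W_+$ with $\Psi(s)=\nu_0(e^{is}-1)$. This proves Theorem 1(a).

**Case (B), $d\ge1$.** Put $t:=y^{1/(d+1)}$, and pass to a subsequence along which
$$2^{d/(d+1)}\,t/L\to\chi\in[0,\infty].$$
The expectation in $V_i$ is the probability that two products of $d+1$ exponentials, sharing their first $i$ factors, both exceed $t^{d+1}$. Independent exponentials divided by $t$ obey a large deviation principle with speed $t$, whose rate function is the sum of the coordinates. By the arithmetic–geometric mean inequality, the minimal rate for this event is $(d+1)2^{1-i/(d+1)}$. Consequently, for $\chi<\infty$,
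$$V_1=m^{2d+1-(d+1)\chi+o(1)},\qquad V_i/V_1\le m^{-(i-1)(1-\chi\ln2)+o(1)}.\tag{8}$$

Since $\ln\eta_1$ has a log-concave density, the function $q(u):=-\ln Q_d(e^u)$ is convex and increasing. The same large deviation principle gives $q(u)\sim de^{u/d}$ as $u\to\infty$, so convexity gives $q'(u)\sim e^{u/d}$. Thus $(\ln R)'(x)=q'(\ln(y/x))/x$ decreases in $x$, and for $\chi<\infty$,
$$(\ln R)'(x)\to\tfrac12(\chi/a)^{(d+1)/d}\qquad\text{when }x/L\to a>0.\tag{9}$$

*Subcase $\chi\le1$.* Let
$$\widetilde V:=m\,\mathbf E[W_+^2;\,\xi\le L]=\int_0^LR(L-s)^2e^s\,ds.$$
By (9) with $a=1$ and Fatou's lemma, $R(L)^2=o(\widetilde V)$. By (9) with $a=1,2$ and concavity of $\ln R$,
$$V_1-\widetilde V=\int_0^\infty R(L+s)^2e^{-s}\,ds\le m^{o(1)}R(L)^2 ,$$
and the integral is $O(R(L)^2)$ if $\chi<1$. So (8) shows that the right side of (5) is $o(\widetilde V+V_-)$.

Choose $\omega\to\infty$ so slowly that $R(L+\omega)^2=o(\widetilde V)$, and put
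$$W:=W_+\mathbf 1_{\{\xi\le L+\omega\}}-W_- .$$
For fixed $T$ we have $R(2T)/R(T)\to\infty$, so the $L^2$-mass of the first term escapes to $\xi\to\infty$. That of the second concentrates at $\xi\to0$. Hence $m\mathbf EW^2\ge(1-o(1))(\widetilde V+V_-)$, and condition 3 of Lemma 4 holds. Condition 2 holds because
$$|W|\le R(L+\omega)+m^{d-1}=o\big((\widetilde V+V_-)^{1/2}\big).$$
So Lemma 4 applies to $F(G)-W_+\mathbf 1_{\{\xi>L+\omega\}}$. The subtracted term vanishes in all $m$ copies with $\mathbf P^*$-probability at least $1-2e^{-\omega}$. Thus $F(N)$ is asymptotically normal.

If $\chi<1$, or if $\chi=1$ and $d\ge3$, then $V_1-\widetilde V=o(\widetilde V+V_-)$; in the second case this is because $V_1=m^{d+o(1)}$. The subtracted term can then be absorbed into $W'$, and Lemma 4 applies to $F(G)$ itself.

*Subcase $\chi>1$, $d\ge2$.* The $V_i$ decrease as $y$ increases. Applying (8) at $\min(\chi,5/4)$ shows that they are all $o(m^d)$. As $d\le2d-2$, they are $o(V_-)$. Lemma 4 applies to $F(G)$ with $W=-W_-$.

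*Subcase $\chi>1$, $d=1$.* Now $y/L^2\to\chi^2/2=:1/\alpha$, with $0\le\alpha<2$. Also
$$R(x)=me^{-y/x},\qquad R(L)\sim B,\qquad W_-=\mathbf 1_{\{\xi<y/m\}},\qquad V_2=m^2Q_2(y)=m\mathbf EW_+ .$$
Laplace's method gives $Q_2(y)\asymp y^{1/4}e^{-2\sqrt y}$.

If $\alpha<1$, then $V_2\to0$. By (6) and Lemma 3(i), with probability tending to $1$ the whole tree has no full node at depth $2$. On that event $F(N)=1+m-\Sigma\mathbf 1_{\{G<m\}}$. This is asymptotically normal by Lemma 4, because $\mathbf P[G<m]\sim y/m$.

Let $1\le\alpha<2$, and put $\Delta:=L-\sqrt y$, so that $|\Delta|\le0.3L$. Then
$$B\sim e^{2\Delta-\Delta^2/L},\qquad V_2\asymp\sqrt L\,e^{2\Delta}.$$
If $e^{2\Delta}\le L^{5/4}$, then $V_2=o(L^2)$. Otherwise $V_2/B^2\le C\sqrt L\,e^{-1.4\Delta}\to0$. Moreover $L^4V_1/m\to0$ by (8). So Lemmas 3(i) and 5 give, under $\mathbf P^*$,
$$F(N)=\text{constant}+B\,\Sigma Y_+-\sqrt y\,\Sigma Y_-+o_P(B+L),$$
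where
$$Y_+:=\frac{W_+-\mathbf E[W_+;\,W_+\le B]}{B},\qquad Y_-:=\frac{W_--\mathbf EW_-}{\sqrt y}.$$

For fixed $s$ we have $R(L+s)/B\to e^{s/\alpha}$. For all $s>-L$, concavity gives $R(L+s)\le R(L)e^{sy/L^2}$. Hence, for $u>0$,
$$m\,\mathbf P[W_+>uB]\to u^{-\alpha},\qquad \limsup\frac m{B^2}\,\mathbf E[W_+^2;\,W_+\le uB]\le C_\alpha u^{2-\alpha}.$$
Also $V_2/B\le m^{0.1}$, so $\mathbf E|Y_+|\le2m^{-0.9}$. These are the classical conditions [8, §25] for $m(\mathbf Ee^{isY_+}-1)\to\Psi_\alpha(s)$. Directly, $m(\mathbf Ee^{isY_-}-1)\to-s^2/2$.

The expected absolute product of any two of $Y_+,Y_-,U$ is $o(1/m)$. To see this, use the bound on $\mathbf E|Y_+|$, the bound $\mathbf E|Y_-|\le2\sqrt y/m$, the fact that $W_+/B$ is negligible where $W_-=1$, and the bound $|U|\le CL^2/\sqrt m$ on $\{\xi\le L^2\}$. The three characteristic exponents therefore add in the limit. By Lemma 3(ii) and the Cramér–Wold device,
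$$(\Sigma Y_+,\Sigma Y_-)\xrightarrow{\mathcal L}(Z_\alpha,\mathcal N).$$
If $\alpha>1$, then $B=m^{1-1/\alpha+o(1)}\gg L$. If $\alpha=1$, then $\sqrt y\sim L$. This proves Theorem 1(b), and it gives a normal limit when $B/L\to0$.

We have now proved Theorem 1(c) along subsequences of polynomial size. If $n\ge m^4$, we are in case (A), or in case (B) with $d\ge3$. In both, Lemma 4 applied to $F(G)$ itself, so the mean and variance may be used to standardize.

### 3.3. The roots and the mean

From now on, constants are absolute unless stated otherwise. Let $\psi(\lambda):=\sum_{k=1}^{m-1}(\lambda+k)^{-1}$, so that $\phi'(\lambda)=m!\,\psi(\lambda)$ at a root of $\phi$.

**Lemma 6.** *Every root $\lambda$ of $\phi$ satisfies $|\lambda+m-1|\le m$ and $|\lambda\psi(\lambda)|\ge c/m$. If $\mathrm{Re}\,\lambda\ge3/4$, then*
$$m^{\mathrm{Re}\,\lambda-1}\le C\,2^{-|\mathrm{Im}\,\lambda|/2}.$$
*Finally, $(1-\sigma)L\to0$. In particular, $\tau$ is bounded.*

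*Proof.* Since $\prod_k|\lambda+k|/(k+1)=1$, some $k$ has $|\lambda+k|\le k+1$. This gives the first claim. The same product shows $|\lambda|\ge1/2$.

If $|\mathrm{Im}\,\lambda|\ge1/2$, then $|\mathrm{Im}\,\psi(\lambda)|\ge c/m$. If $|\mathrm{Im}\,\lambda|<1/2$, then $\mathrm{Re}\,\lambda\notin(-m,0)$, since otherwise $\prod_k|\lambda+k|\le\prod_k(k+\frac12)<m!$. So the numbers $\mathrm{Re}\,\lambda+k$ have a common sign and modulus at least $1$, and $|\mathrm{Re}\,\psi(\lambda)|\ge c/m$.

For $\lambda=a+ib$ with $a\ge3/4$,
$$m=\prod_{k=1}^{m-1}\Big(1+\frac ak\Big)\Big(1+\frac{b^2}{(k+a)^2}\Big)^{1/2}\ge c\,m^a2^{|b|/2}.$$
Lastly, $1+\phi(1+z/L)/m!\to e^z$ locally uniformly in $z$. By Hurwitz's theorem there is a root $1+z/L$ with $z\to2\pi i$. ∎

Let $J$ be the set of roots $\lambda\ne1$ with $\mathrm{Re}\,\lambda\ge3/4$, and define
$$\Phi(x):=\sum_{\lambda\in J}c_\lambda x^\lambda,\qquad c_\lambda:=\frac1{m\lambda\psi(\lambda)\Gamma(1+\lambda)}.$$
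By Lemma 6, $|\lambda|\le CL$ and $|c_\lambda|\le m^C$ for $\lambda\in J$. It follows that
$$|\Phi(x)-\Phi(x')|\le m^C(1+|x-x'|)\qquad(x,x'\ge0).\tag{10}$$

**Lemma 7.** *For all $j\ge1$,*
$$f(j):=\mathbf EF(j)=\frac j{m(H_m-1)}+\Phi(j)+O(m^Cj^{3/4}).$$

*Proof.* Put $e_\lambda(j):=\prod_{k=1}^{j-1}(1+\lambda/k)=[z^{j-1}](1-z)^{-1-\lambda}$. The classical exact formula for the mean (cf. [12, 15]) is
$$f(j)=-\frac1{m-1}+\sum_{\phi(\lambda)=0}\frac{e_\lambda(j)}{m\lambda\psi(\lambda)}.\tag{11}$$
To check it, note that the generating function gives $m\mathbf Ee_\lambda(N_1)=e_\lambda(N)$ for every root $\lambda$ and every $N\ge m$. So the right side satisfies the recurrence implied by (4). It vanishes for $j<m$, because the residues of $e_z(j)/(z\phi(z))$ sum to zero.

The lemma is trivial for $j<m$, so let $j\ge m$. For $\lambda\in J$, Stirling's formula gives $e_\lambda(j)=j^\lambda(1+O(L^2/j))/\Gamma(1+\lambda)$. For $\mathrm{Re}\,\lambda<3/4$ and $k\ge m$, the inequality $|\lambda+m-1|\le m$ gives
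$$|1+\lambda/k|^2\le1+\frac3{2k}+\frac{2m}{k^2}.$$
As $e_\lambda(m)=m$, these roots have $|e_\lambda(j)|\le Cmj^{3/4}$. Now use (11) and Lemma 6. ∎

### 3.4. Comparing scales

For real $M>0$, write
$$\Phi(Mx)=a_0+a_1x+g(x),$$
with $g(\xi)$ orthogonal to $1$ and $\xi$. Put $v=v(M):=\|g(\xi)\|_2$. Thus $v(M)$ is the distance from $\Phi(M\xi)$ to the affine functions of $\xi$. We first show that cancellation among the roots costs at most a power of $m$.

**Lemma 8.** *$v(M)\ge c\,m^{-3}M^\sigma$.*

*Proof.* Let $S$ be $\mathrm{Beta}(1,m-1)$. Then $m\mathbf ES^\lambda=1$ for $\lambda\in J\cup\{1\}$. Consider the functional
$$I(h):=\int_0^1h(x)\,x^{-\lambda_2-1}\,m\,\mathbf E[S^{\lambda_2};\,S<x]\,dx .$$
Its kernel is bounded by $m^2$. By Fubini's theorem,
$$I(x^\lambda)=\frac{m\mathbf ES^{\lambda_2}-m\mathbf ES^\lambda}{\lambda-\lambda_2}=0\qquad\text{for }\lambda\in J\cup\{1\},\ \lambda\ne\lambda_2,$$
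while $I(x^{\lambda_2})=\psi(\lambda_2)$. Take $h(x)=g(x)-g(x/2)$, which has no constant term. Then
$$|c_{\lambda_2}\psi(\lambda_2)|\,|1-2^{-\lambda_2}|\,M^\sigma=|I(h)|\le Cm^2v .$$
Since $\tau$ is bounded, the left side is at least $cM^\sigma/m$. ∎

The function $u\mapsto g(e^u)$ is entire, and we use it to define $g(z)$ for $|\arg z|\le\pi$. The next lemma improves the polynomial loss to a small one.

**Lemma 9.** *There is a constant $d_0$ such that, for $M\ge m^{d_0}$,*
$$|g(x)|\le C\sqrt L\,x^{-1/2}v\qquad(0<x\le1),\tag{12}$$
$$|g(z)|\le m^{1/10}|z|^{-1/2}e^{|z|/64}v\qquad(|\arg z|\le\pi).\tag{13}$$

*Proof.* Let $\rho\ge20$ be a constant to be chosen, and take $d_0:=2\rho/\ln2$. For $\lambda\in J$ and $M\ge m^{d_0}$, Lemma 6 gives
$$M^{\mathrm{Re}\,\lambda-\sigma}\le m^{d_0(\mathrm{Re}\,\lambda-\sigma)}\le C^{d_0}e^{-\rho|\mathrm{Im}\,\lambda|}.$$
Also $|a_0|+|a_1|\le C\|\Phi(M\xi)\|_2\le m^CM^\sigma$. With Lemma 8 this yields, for large $m$,
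$$|a_0|+|g(e^u)|\le m^{C_0}v\,(1+|e^u|)\qquad(|\mathrm{Im}\,u|\le\rho),\tag{14}$$
where $C_0$ does not depend on $\rho$.

Fix $x_0>0$, and let $P$ be the Taylor polynomial at $0$ of $u\mapsto g(x_0e^u)$ of degree $D:=\lfloor L/100\rfloor$. By Cauchy's estimate and (14), its error on $|u|\le10$ is at most
$$2m^{C_0}v\,e^\rho(1+x_0)(10/\rho)^{D+1}.$$
Choose $\rho$ with $(\rho/10)^{1/100}\ge e^{C_0+1}$. The error is then at most $v(1+x_0)$. Since
$$\int_{-1}^1g(x_0e^u)^2\,du\le\frac e{x_0}\,e^{ex_0}v^2,$$
the norm of $P$ in $L^2[-1,1]$ satisfies $\|P\|\le Cx_0^{-1/2}e^{2x_0}v$.

Expand $P$ in the orthonormal Legendre polynomials $p_k$. These satisfy $p_k(0)^2\le1$, and Laplace's integral gives $|p_k(u)|\le\sqrt{k+1/2}\;21^k$ for $|u|\le10$; see [18]. Hence
$$|P(0)|\le\sqrt{D+1}\,\|P\|,\qquad |P(u)|\le(D+1)21^D\|P\|\le m^{1/20}\|P\|\quad(|u|\le10).$$
For (12), take $x_0=x$ and $u=0$. For (13), take $x_0=|z|/128$ and $u=\ln128+i\arg z$. ∎

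The mean recurrence expresses $\Phi$ at one scale as an average of its values at a scale $m$ times smaller. We now invert this relation. Put
$$\tilde g(x):=g(x)+(1-1/m)a_0 .$$

**Lemma 10.** *For $M\ge m^{d_0}$ and all $t>0$,*
$$|\tilde g(t/m)|\le C\,m^{-9/10}\,t^{-1/2}e^{\sqrt t/2}\,v .\tag{15}$$

*Proof.* For $t>m^2$ this follows from (14), so assume $t\le m^2$. Let $\mathcal H$ be the Hankel contour that runs along both sides of the negative axis and circles $0$ counterclockwise at radius $r:=1+\sqrt t/12\le m/2$. Substituting $z=1-\zeta/m$ in Cauchy's formula for $[z^{m-1}](1-z)^{-1-\lambda}$ gives
$$\frac1{2\pi i}\int_{\mathcal H}\Big(1-\frac\zeta m\Big)^{-m}\Big(\frac m\zeta\Big)^{\lambda}\frac{d\zeta}\zeta=e_\lambda(m).$$
The right side is $m$ for $\lambda\in J\cup\{1\}$, and it is $1$ for $\lambda=0$. By linearity,
$$m\,\tilde g(t/m)=\frac1{2\pi i}\int_{\mathcal H}\Big(1-\frac\zeta m\Big)^{-m}g(t/\zeta)\,\frac{d\zeta}\zeta .$$
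On $\mathcal H$ we have $|t/\zeta|\le12\sqrt t$, so (13) gives
$$|g(t/\zeta)|\le m^{1/10}\,t^{-1/2}|\zeta|^{1/2}e^{3\sqrt t/16}\,v.$$
On the circle, $|1-\zeta/m|^{-m}\le e^{2r}$. On the rays, $\int_1^\infty(1+s/m)^{-m}s^{-1/2}\,ds\le C$. Since $\sqrt r\,e^{2r}e^{3\sqrt t/16}\le Ce^{\sqrt t/2}$, the bound follows. ∎

### 3.5. Large trees

We now check the hypotheses of Lemma 4 with $W=g(\xi)$.

**Lemma 11.** *Uniformly in $M\ge m^{d_0}$, and for every $\epsilon>0$,*
$$\mathbf E[g(\xi)^2;\,|g(\xi)|>\epsilon\sqrt m\,v]=o(v^2).$$
*Moreover,*
$$\mathbf E\,v(G/m)^2\le m^{-3/2}v(M)^2+m^C.\tag{16}$$

*Proof.* Put $x_1:=L^{3/2}/m$, and consider three ranges of $x$.

For $x\le x_1$, (14) and (15) give
$$\tilde g(x)^2\le v^2\min\big(m^{-9/5+o(1)}(mx)^{-1},\,m^C\big).$$
Hence $\mathbf E[\tilde g(\xi)^2;\,\xi\le x_1]=o(v^2)$. Since $\tilde g-g$ is the constant $(1-1/m)a_0$, it follows that $a_0^2x_1\le Cv^2$, and so $a_0=o(\sqrt m\,v)$. Therefore $|g|>\epsilon\sqrt m\,v$ implies $|g|\le2|\tilde g|$, and this range contributes $o(v^2)$.

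For $x_1\le x\le1$, (12) gives $|g(x)|\le CL^{-1/4}\sqrt m\,v$. This range contributes nothing.

For $x\ge1$, (13) shows that $|g(x)|>\epsilon\sqrt m\,v$ forces $x\ge20L$. By (13) again, this range contributes $o(v^2)$. This proves the first assertion.

Let $\xi'$ be an independent copy of $\xi$. The function $\tilde g(x)$ differs from $\Phi(Mx)$ by an affine function of $x$. So, by (14), (15) and $\sqrt{\xi\xi'}\le(\xi+\xi')/2$,
$$\mathbf E\,v(M\xi/m)^2\le\mathbf E\,\tilde g(\xi\xi'/m)^2\le Cm^{-9/5}v^2\,\mathbf E\Big[\min\Big(\frac1{\xi\xi'},m^C\Big)e^{(\xi+\xi')/2}\Big]\le CL^2m^{-9/5}v^2 .$$
By (10), $|v(G/m)-v(M\xi/m)|\le m^C(1+\xi)$. This gives (16). ∎

For every $M\ge2$, Lemma 7, (10) and $|G-M\xi|\le1+\xi$ give
$$f(G)=(\text{affine function of }G)+g(\xi)+W'',\qquad\|W''\|_2\le m^CM^{3/4}.\tag{17}$$
Here we used $|a_1|\le m^CM$ to replace $a_1\xi$ by $a_1G/M$. It remains to control the fluctuations within the subtrees.

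**Lemma 12.** *There is a constant $C_1$ such that, for all $j\ge1$,*
$$\gamma(j):=\mathrm{Var}\,F(j)\le16m\,v(j/m)^2+m^{C_1}j^{3/2}.$$

*Proof.* For $j<m^{d_0+1}$, use $\gamma(j)\le j^2$. For larger $j$ we argue by induction, with $N=j$ and $M=j/m$. By (4),
$$\gamma(j)=m\,\mathbf E\gamma(N_1)+\mathrm{Var}\sum_kf(N_k).$$
By (17) and Lemma 3(i), the last term is at most $8mv(M)^2+m^Cj^{3/2}$. By the induction hypothesis, Lemma 3(i) and (16),
$$m\,\mathbf E\gamma(N_1)\le2m\,\mathbf E\big[16m\,v(G/m)^2+m^{C_1}G^{3/2}\big]\le32\sqrt m\,v(M)^2+m^C+Cm^{C_1-1/2}j^{3/2}.$$
The induction closes if $C_1$ is large enough. ∎

We now complete the proof of Theorem 1. Put $W':=W''+F(G)-f(G)$. For $M\ge m^{d_0}$, Lemma 12, (16) and (17) give
$$\mathbf EW'^2\le Cm^{-1/2}v^2+m^{C_2}M^{3/2}$$
for a constant $C_2$. By Lemmas 6 and 8, $v^2\ge cm^{-6}M^{7/4}$. So there is a constant $d_1\ge d_0$ such that $\mathbf EW'^2=o(v^2)$ whenever $M\ge m^{d_1}$.

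This is condition 1 of Lemma 4. Condition 2 is Lemma 11, and condition 3 holds by the definition of $g$. Therefore $X_n$, standardized by its mean and variance, is asymptotically normal along every sequence with $m\to\infty$ and $N\ge m^{d_1+1}$.

Any sequence with $m\to\infty$ has a subsequence covered either by this result or by Section 3.2. Under the hypotheses of (c), the infimum over $\mu$ and $s>0$ of the Kolmogorov distance between $(X_n-\mu)/s$ and $\mathcal N$ thus tends to $0$ along a subsequence of every subsequence. Hence it tends to $0$. The same argument, with the mean and variance as normalization and arbitrary $n(m)\ge m^4$, gives (3). This proves Theorem 1. ∎

**Remark.** The proof also gives the scale: $\mathrm{Var}\,X_n\sim m^3v(N/m)^2$, uniformly for $N\ge m^{d_1+1}$. We have not sought the optimal rate in (3).

*Proof of Corollary 2.* Pass to a subsequence along which $m$ is constant or tends to infinity.

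For constant $m$, there are three cases. If $m=2$, then $X_n$ is deterministic. If $3\le m\le26$, it is asymptotically normal [14, 16]. If $m\ge27$, pass to a further subsequence with $\tau\ln n\to\theta$ modulo $2\pi$, and use (2). The resulting limit is nondegenerate by [3].

For $m\to\infty$, a further subsequence falls under one of the parts of Theorem 1. In all cases the convergence of types theorem identifies the limit. Each listed law is attained by a suitable choice of $n$ and $m$.

For the last assertion, fix $m$ and let $n\to\infty$ with $\tau\ln n\to\theta$ modulo $2\pi$. Since (2) holds in $L^2$, the standardized $X_n$ converges in law to the standardized $\mathrm{Re}\,[e^{i\theta}\Lambda_m]$. The Kolmogorov distance from this limit to $\mathcal N$ is therefore at most the supremum in (3). ∎

## References

1. G. Ben Arous, L. V. Bogachev and S. A. Molchanov. Limit theorems for sums of random exponentials. *Probab. Theory Related Fields* 132 (2005), 579–612.
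2. A. Bovier, I. Kurkova and M. Löwe. Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* 30 (2002), 605–651.
3. B. Chauvin, Q. Liu and N. Pouyanne. Support and density of the limit $m$-ary search trees distribution. arXiv:1201.4098, 2012.
4. B. Chauvin and N. Pouyanne. $m$-ary search trees when $m\ge27$: a strong asymptotics for the space requirements. *Random Structures Algorithms* 24 (2004), 133–154.
5. H.-H. Chern and H.-K. Hwang. Phase changes in random $m$-ary search trees and generalized quicksort. *Random Structures Algorithms* 19 (2001), 316–358.
6. J. A. Fill and N. Kapur. The space requirement of $m$-ary search trees: distributional asymptotics for $m\ge27$. arXiv preprint, 2004.
7. P. Flajolet and A. Odlyzko. Singularity analysis of generating functions. *SIAM J. Discrete Math.* 3 (1990), 216–240.
8. B. V. Gnedenko and A. N. Kolmogorov. *Limit Distributions for Sums of Independent Random Variables.* Addison-Wesley, 1954.
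9. L. Holst. Two conditional limit theorems with applications. *Ann. Statist.* 7 (1979), 551–557.
10. H.-K. Hwang. Second phase changes in random $m$-ary search trees and generalized quicksort: convergence rates. *Ann. Probab.* 31 (2003), 609–629.
11. S. Janson. Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004), 177–245.
12. D. E. Knuth. *The Art of Computer Programming*, Vol. 3, 2nd ed. Addison-Wesley, 1998.
13. L. Le Cam. Un théorème sur la division d'un intervalle par des points pris au hasard. *Publ. Inst. Statist. Univ. Paris* 7 (1958), 7–16.
14. W. Lew and H. M. Mahmoud. The joint distribution of elastic buckets in multiway search trees. *SIAM J. Comput.* 23 (1994), 1050–1074.
15. H. M. Mahmoud. *Evolution of Random Search Trees.* Wiley, 1992.
16. H. M. Mahmoud and B. Pittel. Analysis of the space of search trees under the random insertion algorithm. *J. Algorithms* 10 (1989), 52–75.
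17. N. Müller. Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.
18. G. Szegő. *Orthogonal Polynomials*, 4th ed. American Mathematical Society, 1975.
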